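\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\inter}{int}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lmm}[Teo]{Lemma}
\newtheorem{Prp}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
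\newtheorem{Rem}[Teo]{Remark}

\title[Dimension comparison for Sobolev sets]
{The optimal exponent in the dimension comparison for Sobolev sets in stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Images of $W^{1,1}$ mappings of maximal rank in a Heisenberg group obey the same lower bound on the sub-Riemannian Hausdorff dimension as smooth submanifolds. We find the optimal form of this theorem in an arbitrary stratified group: it holds for $W^{1,p}$ sets of all dimensions if and only if $p$ is at least the codimension of the horizontal distribution. Below this exponent we construct continuous Sobolev mappings of almost everywhere maximal rank whose whole image violates Gromov's estimate for hypersurfaces. For every $p$, we compute the least possible dimension of hypersurfaces in all stratified groups, and of sets of any codimension in groups of step two. We also show that a $W^{1,m}$ mapping needs to have rank $m$ only on a set of positive measure. This exponent is optimal in the Heisenberg groups.
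\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A bracket generating distribution limits the ways in which a submanifold can be tangent to it. The associated sub-Riemannian distance $d$ turns this limitation into a lower bound for the Hausdorff dimension $\dim_d$. In the Heisenberg group $\H^n$, a smooth submanifold of dimension $m$, with $n<m\le 2n$, has positive $\cH^{m+1}_d$ measure. In an equiregular Carnot--Carath\'eodory space of topological dimension $q$ and Hausdorff dimension $Q$, M.~Gromov proved that compact sets $\Sigma$ of topological dimension $q-1$ satisfy
\begin{equation}\label{gromov}
\dim_d\Sigma\ge Q-1,
\end{equation}
see \cite[Section 2.1]{Gro}.

Rectifiability alone does not give such bounds. Z.~M.~Balogh, R.~Hoefer-Isenegger and J.~T.~Tyson found a BV graph in $\H^1$ with finite $\cH^2_d$ measure, and asked what happens between BV and Lipschitz regularity, \cite{BHT}. After a partial answer in \cite{Mag}, V.~Magnani, J.~Mal\'y and S.~Mongodi proved in \cite{MMM} that $\cH^{m+1}_d(f(\Omega))>0$ whenever $\Omega\subset\R^m$ is open, $n<m\le 2n$, and $f\in W^{1,1}_\loc(\Omega,\R^{2n+1})$ has rank $m$ almost everywhere. The low rank property behind their theorem was obtained independently in \cite{BHW}. For a general stratified group, with horizontal distribution of codimension $\kappa$, V.~Magnani and A.~Zapadinskaya \cite{MZ} then established \eqref{gromov} for $W^{1,p}$ hypersurfaces, assuming $p>\kappa$ if $\kappa\ge2$. To our knowledge, it was not known whether any restriction on $p$ is necessary, nor what replaces \eqref{gromov} for Sobolev sets of higher codimension. We answer both questions.

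Let $\G$ be a stratified group with Lie algebra $\fg=V_1\oplus\dots\oplus V_s$, where $s\ge2$, identified with $\R^q$ by exponential coordinates. We set
\[
H^j=V_1\oplus\dots\oplus V_j,\qquad \kappa=\codim H^1,\qquad Q=\sum_j j\dim V_j .
\]
For $1\le m\le q$ and $1\le p<\infty$, an \emph{$m$-dimensional $W^{1,p}$ set} is an image $\Sigma=f(\Omega)$, where $\Omega\subset\R^m$ is open and nonempty, and $f\in W^{1,p}_\loc(\Omega,\R^q)$ has rank $m$ almost everywhere. Any representative of $f$ is allowed. We compare these sets with homogeneous subgroups, whose least Hausdorff dimension is
\[
\gamma(m)=\min\Big\{\sum_j j\dim W_j\Big\},
\]
the minimum being taken over all $m$-dimensional subalgebras $W_1\oplus\dots\oplus W_s$ with $W_j\subset V_j$. One always has $\gamma(q-1)=Q-1$, and in $\H^n$ one has $\gamma(m)=m+1$ for $m>n$. For $C^{1,1}$ submanifolds, the lower bound $\gamma(m)$ follows from the blow-up theorem of \cite{MV}. We denote by $\B$ the open unit ball of $\R^m$.

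\begin{Teo}\label{main}
Let $\G$ be a stratified group and let $1\le p<\infty$.
\begin{enumerate}
\item[(i)] If $p\ge\min\{m-1,\kappa\}$, then every $m$-dimensional $W^{1,p}$ set $\Sigma$ satisfies $\cH_d^{\gamma(m)}(\Sigma)>0$.
\item[(ii)] If $p<\kappa$ and $m=q-1$, then there is $f\in C(\overline\B,\R^q)\cap W^{1,p}(\B,\R^q)$ with rank $q-1$ almost everywhere such that $\dim_d f(\overline\B)\le Q-2$.
\end{enumerate}
\end{Teo}

Thus the comparison holds in all dimensions exactly when $p\ge\kappa$. Part (i) contains the theorems of \cite{MMM} and \cite{MZ}, and adds the endpoint $p=\kappa$ and all codimensions. By part (ii), the $W^{1,1}$ theorem of \cite{MMM} extends in full only to the groups with $\kappa=1$, which are the products $\H^n\times\R^l$. For fixed $m\ge3$, the exponent $m-1$ is the least one that works in all groups, as the filiform groups of dimension $m+1$ show.

Below the critical exponent the dimension drops in steps, which we can compute.

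\begin{Teo}\label{exact}
Let $1\le p<\infty$ and define $D$ in the following two cases.
\begin{enumerate}
\item[(i)] If $m=q-1$, then $D=Q-j$, where $j$ is the least positive integer such that $\codim H^j\le p$.
\item[(ii)] If $s=2$ and $1\le m\le q$, then
\[
D=\min\big\{\gamma(m),\; m+\max\{\lfloor p\rfloor,\,m-\dim V_1\}\big\}.
\]
\end{enumerate}
In both cases every $m$-dimensional $W^{1,p}$ set has positive $\cH^D_d$ measure. Moreover, there is $f\in C(\overline\B,\R^q)\cap W^{1,p}(\B,\R^q)$ with rank $m$ almost everywhere such that $\dim_d f(\overline\B)=D$.
\end{Teo}

For instance, in the Engel group, where $Q=7$, the least dimension of a $W^{1,p}$ hypersurface is $6$ for $p\ge2$ and $5$ for $1\le p<2$. Our third result weakens the hypothesis on the rank, and applies in particular to the Heisenberg groups.

\begin{Teo}\label{norank}
Let $1\le m\le q$, let $\Omega\subset\R^l$ be open, with $l\ge m$, and let $f\in W^{1,m}_\loc(\Omega,\R^q)$. If $\rank Df\ge m$ on a set of positive measure, then $\cH_d^{\gamma(m)}(f(\Omega))>0$. If $\G=\H^n$ and $n<m\le2n$, then $W^{1,m}$ cannot be replaced by $W^{1,p}$ for any $p<m$.
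\end{Teo}

Let us describe the proofs. As in \cite{MMM,MZ}, the lower bounds come from differentiating an equation $f^*\eta=0$ that holds only almost everywhere, by integration on small spheres and slicing. For a $k$-form $\eta$ with $k\ge2$, the argument of \cite{MZ} uses the embedding of $W^{1,p}(S^k)$ into continuous functions, hence $p>k$. We replace it by the isoperimetric inequality and reach $p=k$. The choice of $\eta$ comes from an algebraic lemma. If the graded space associated with a tangent plane of largest degree is not a subalgebra, then some form of degree at most $\min\{m-1,\kappa\}$ vanishes on almost all tangent planes, while its differential does not vanish on the given one.

The examples combine three operations. For $p<k+1$, a projection onto the $k$-skeleton of a fine grid lowers the rank to $k$ at a bounded cost in $W^{1,p}$. A small perturbation then restores the maximal rank on a Cantor set, using only directions of low weight. Finally, the rest of the image is pushed into a set of Euclidean dimension $k+1$. The first and third operations rest on the projection of H.~Federer and W.~H.~Fleming \cite{FF}, in the way it is used to approximate Sobolev mappings in \cite{Haj}. The second is a relative of G.~Alberti's Lusin type theorem \cite{Alb} and of the horizontal fractals of \cite{BTW}; see \cite{Bal,AMM} for the related study of tangency sets. The threshold $p<k+1$ is also familiar from the Sobolev homeomorphisms of low rank in \cite{Hen,FMO}.

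One range is not settled here. If $s\ge3$, $3\le m\le q-2$ and $p<\min\{m-1,\kappa\}$, then Theorems~\ref{lowrank} and~\ref{flex} give restrictions and examples, but we do not determine the least dimension.

\section{Degrees and Hausdorff measure}

We fix a basis $X_1,\dots,X_q$ of $\fg$ with $X_i\in V_{w_i}$ and $w_1\le\dots\le w_q$, and we use it to identify $\G$ and $\fg$ with $\R^q$. The Lebesgue measure is then a Haar measure, and $\|y\|=d(0,y)$ is comparable to $\max_i|y_i|^{1/w_i}$. The words ball, Lipschitz and Sobolev refer to the Euclidean distance, and balls for $d$ are called $d$-balls. Linear mappings carry the operator norm. We write
\[
\beta(l)=w_{q-l+1}+\dots+w_q
\]
for the sum of the $l$ largest weights.

Let $\theta_1,\dots,\theta_q$ be the left invariant forms dual to $X_1,\dots,X_q$. For $I\subset\{1,\dots,q\}$, let $\theta_I$ be the exterior product of the $\theta_i$ with $i\in I$. Given a Sobolev mapping $f$ into $\R^q$, we denote by $T_f(x)\subset\fg$ the image of $Df(x)$, left translated from $f(x)$ to the origin. A left invariant form $\alpha$ satisfies $f^*\alpha(x)=0$ if and only if it vanishes on $T_f(x)$.

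\begin{Def}\label{weights}
Let $T\subset\fg$ be a subspace of dimension $m$, and let $W_j$ be the projection of $T\cap H^j$ on $V_j$. We set $\gr T=W_1\oplus\dots\oplus W_s$. Choose a basis $Y_1,\dots,Y_m$ of $\gr T$ with $Y_i\in W_{u_i}$, and a basis $\tilde Y_1,\dots,\tilde Y_m$ of $T$ with $\tilde Y_i-Y_i\in H^{u_i-1}$, where $H^0=\{0\}$. The numbers $u_i$ are the \emph{weights} of $T$. For $j\ge0$ we define
\[
\deg T=\sum_i u_i,\qquad \ex_j(T)=\sum_i(u_i-j)^+,\qquad \ex_j(I)=\sum_{i\in I}(w_i-j)^+ .
\]
\end{Def}

The number $\deg T=\ex_0(T)$ is the degree of \cite{MV}, see also \cite[0.6.B]{Gro}.

\begin{Lmm}\label{minors}
If $\theta_I|_T\ne0$, then $\ex_j(I)\le\ex_j(T)$ for all $j\ge0$. There is a set $I$ such that $\theta_I|_T\neq0$ and the numbers $w_i$, $i\in I$, are the weights of $T$, with their multiplicities.
\end{Lmm}

\begin{proof}
If $\theta_I|_T\ne0$, then expanding a nonzero minor we find an injection $\iota:I\to\{1,\dots,m\}$ with $\theta_i(\tilde Y_{\iota(i)})\ne0$. Hence $w_i\le u_{\iota(i)}$, and the first claim follows. For the second, choose for each $j$ some of the forms $\theta_i$ with $w_i=j$ that restrict to a basis of $W_j^*$. The resulting matrix $(\theta_i(\tilde Y_l))$ is block triangular and invertible.
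\end{proof}

In particular, the functions $x\mapsto\ex_j(T_f(x))$ are measurable. The next two lemmas are essentially known, compare \cite{MMM,BTW}. We include their short proofs.

\begin{Lmm}\label{lower}
Let $\Omega\subset\R^m$ be open and let $f\in W^{1,1}_\loc(\Omega,\R^q)$. If $\rank Df=m$ and $\deg T_f\ge D$ on a set of positive measure, then $\cH^D_d(f(\Omega))>0$.
\end{Lmm}

\begin{proof}
By Lemma~\ref{minors} and the Lusin type approximation of Sobolev mappings \cite{EG}, there are a set $I$ with $|I|=m$ and $\sum_{i\in I}w_i\ge D$, a mapping $g\in C^1(\R^m,\R^q)$, and a set $E$ of positive measure on which $f=g$ and $g^*\theta_I\ne0$. Let $x_0\in E$ be a density point, and let $\pi_I$ be the projection on the coordinates in $I$. Set
\[
\Phi_z(x)=\pi_I\big(g(z)^{-1}\cdot g(x)\big).
\]
The differential $D\Phi_z(x)$ is continuous in $(z,x)$ and invertible at $(x_0,x_0)$. Hence there is a ball $B$ centered at $x_0$ on which the mappings $\Phi_z$, $z\in B$, are uniformly bi-Lipschitz.

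Let $A\subset\G$ have $d$-diameter $r\le1$, and let $z\in B\cap g^{-1}(A)$. Then $\Phi_z$ maps $B\cap g^{-1}(A)$ into a box with sides $Cr^{w_i}$, $i\in I$. Therefore $\cL^m(B\cap g^{-1}(A))\le Cr^D$. Summing over a covering of $f(E\cap B)$, we obtain $0<\cL^m(E\cap B)\le C\cH_d^D(f(\Omega))$.
\end{proof}

\begin{Lmm}\label{upper}
If $1\le l\le q$ and $Z\subset\R^q$ is a Lipschitz image of a compact subset of $\R^l$, then $\cH_d^{\beta(l)}(Z)<\infty$.
\end{Lmm}

\begin{proof}
Let $j=w_{q-l+1}$ and $0<r<1$. We can cover $Z$ by $Cr^{-jl}$ left translates of $K=\{y:|y|\le r^j\}$. The function $t\mapsto\min\{t,j\}$ is subadditive. Hence, by the Baker--Campbell--Hausdorff formula, the $r$-neighbourhood of $K$ with respect to $d$ lies in a box with sides $Cr^{\min\{w_i,j\}}$. Comparing volumes, we see that a maximal $2r$-separated subset of $K$ has at most $C\prod_i r^{-(w_i-j)^+}$ points. Since $jl+\sum_i(w_i-j)^+=\beta(l)$, the set $Z$ is covered by $Cr^{-\beta(l)}$ $d$-balls of radius $2r$.
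\end{proof}

\section{Oriented integration on spheres}

Let $k\ge1$ and let $S$ be the boundary of a ball $B\subset\R^{k+1}$. For a mapping $g=(g_0,\dots,g_k)\in W^{1,k}(S,\R^{k+1})$ with $g_0$ bounded, we set
\[
J_S(g)=\int_S g_0\,dg_1\wedge\dots\wedge dg_k .
\]
The following estimate is a form of the classical isoperimetric inequality. It does not involve the supremum of $g_0$.

\begin{Lmm}\label{isop}
We have $|J_S(g)|\le C\prod_{i=0}^k\|\nabla g_i\|_{L^k(S)}$, where $C$ depends only on $k$.
\end{Lmm}

\begin{proof}
We can approximate $g$ by smooth mappings, in $W^{1,k}(S)$ and almost everywhere, keeping the first components uniformly bounded. So we may assume that $g$ is smooth on $\overline B$. The function
\[
N(y)=\sum_{x\in B\cap g^{-1}(y)}\operatorname{sign}\det Dg(x)
\]
is summable and integer valued. The area formula and the Stokes theorem give $J_S(g)=\int N$, and
\[
\Big|\int N\,d\omega\Big|=\Big|\int_S g^*\omega\Big|\le C\|\omega\|_\infty\int_S|\nabla g|^k
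\]
for all smooth compactly supported $k$-forms $\omega$. Here $\nabla$ is the tangential gradient. Thus $N\in BV(\R^{k+1})$, and the Sobolev inequality yields
\[
|J_S(g)|\le\int|N|^{(k+1)/k}\le C\Big(\int_S|\nabla g|^k\Big)^{(k+1)/k}.
\]
Since $J_S$ is linear in each component, we conclude by applying this estimate to $(t_0g_0,\dots,t_kg_k)$ and optimizing over $t_i>0$.
\end{proof}

If $g$ is of class $W^{1,k}$ in a ball centered at $z$, then for almost every admissible $r$ its restriction to $S_r=\de B(z,r)$ is of class $W^{1,k}$, and the differential of the restriction is the restriction of $Dg$.

\begin{Lmm}\label{asym}
Let $g_0$ be bounded, let $r$ be such a radius, and let $L:\R^{k+1}\to\R^{k+1}$ be linear. If $\ep^k=r^{-k}\int_{S_r}|Dg-L|^k$, then
\[
\big|J_{S_r}(g)-\cL^{k+1}(B(z,r))\det L\big|\le Cr^{k+1}\ep\,(|L|+\ep)^k .
\]
\end{Lmm}

\begin{proof}
We have $J_{S_r}(L)=\cL^{k+1}(B(z,r))\det L$. Write $g=L+(g-L)$, expand $J_{S_r}(g)$ by multilinearity, and apply Lemma~\ref{isop} to the terms that contain a component of $g-L$.
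\end{proof}

\section{Exterior differentiation at the critical exponent}

The next theorem was proved in \cite[Theorem 1.2]{MZ} for $k=1$, and for $k\ge2$ under the assumption $f\in W^{1,p}_\loc$ with $p>k$. It is related to the identity $\mathrm{Det}=\det$, see \cite{Mul,DG}.

\begin{Teo}\label{extdiff}
Let $k\ge1$, let $\Omega\subset\R^m$ be open, let $f\in W^{1,k}_\loc(\Omega,\R^q)$, and let $\eta$ be a $k$-form of class $C^1$ on $\R^q$. If $f^*\eta=0$ almost everywhere, then $f^*d\eta=0$ almost everywhere.
\end{Teo}

\begin{proof}
There is nothing to prove if $m\le k$. Otherwise we restrict $f$ to almost every $(k+1)$-plane parallel to a coordinate plane, as in \cite{MMM}. Each coefficient of $f^*d\eta$ is computed on one such family of planes, so by Fubini's theorem we may assume $m=k+1$. Multiplying $\eta$ by cut-off functions, we may also assume that $\eta=\sum_I\eta_I\,dy_I$ has compact support.

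For $I=\{i_1<\dots<i_k\}$ set $g^I=(\eta_I\circ f,f^{i_1},\dots,f^{i_k})$. These mappings are of class $W^{1,k}_\loc$ and have bounded first components. By the chain rule,
\[
f^*d\eta=\sum_I\det Dg^I\,dx_1\wedge\dots\wedge dx_{k+1}\qquad\text{almost everywhere.}
\]
Almost every $z\in\Omega$ satisfies
\[
\sum_I\int_{B(z,\rho)}|Dg^I-Dg^I(z)|^k=o(\rho^{k+1})\qquad\text{as }\rho\to0 .
\]
Fix such a point. By the hypothesis, $\sum_IJ_{S_r}(g^I)=0$ for almost every small $r$. Using polar coordinates, we can choose radii $r_h\to0$ for which this equality and Lemma~\ref{asym} hold, and such that
\[
r_h^{-k}\sum_I\int_{S_{r_h}}|Dg^I-Dg^I(z)|^k\to0 .
\]
We apply Lemma~\ref{asym} with $L=Dg^I(z)$, sum over $I$, and divide by $r_h^{k+1}$. In the limit we obtain $\sum_I\det Dg^I(z)=0$.
\end{proof}

With more integrability, it suffices to know the equation on the set where the rank is maximal. This is in the spirit of the Frobenius theorem for integral currents, \cite{AM}.

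\begin{Teo}\label{extdiff2}
Let $\Omega\subset\R^m$ be open, let $f\in W^{1,m}_\loc(\Omega,\R^q)$, and set $R=\{\rank Df=m\}$. Let $\eta$ be a smooth form of degree $k<m$. If $f^*\eta=0$ almost everywhere on $R$, then $f^*d\eta=0$ almost everywhere on $R$.
\end{Teo}

\begin{proof}
At a point of $R$, the form $f^*d\eta$ vanishes if $f^*(d\eta\wedge dy_J)$ vanishes for all $J$ with $|J|=m-1-k$. Replacing $\eta$ by $\eta\wedge dy_J$ and using cut-off functions, we may assume that $k=m-1$ and that $\eta$ has compact support.

Let $\varphi\in C_c^\infty(\Omega)$ and $\psi\in C_c^\infty(\R^q)$. By smooth approximation of $f$,
\[
\int\varphi\,f^*d(\psi\eta)=-\int d\varphi\wedge f^*(\psi\eta).
\]
The $m$-form $f^*(d\psi\wedge\eta)$ vanishes almost everywhere: on $R$ by the hypothesis, and outside $R$ because the rank is less than $m$. Hence
\begin{equation}\label{measures}
\int(\psi\circ f)\,\varphi\,f^*d\eta=-\int(\psi\circ f)\,d\varphi\wedge f^*\eta .
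\end{equation}
This is an equality between two finite measures on $\R^q$, so it holds for all bounded Borel functions $\psi$.

Up to a null set, each of $R$ and $\Omega\setminus R$ is a countable union of compact sets on which $f$ is Lipschitz. Let $Y$ be the union of the images of those contained in $\Omega\setminus R$. By the area formula, $Y$ is negligible for the Euclidean measure $\cH^m$, and therefore $R\cap f^{-1}(Y)$ is a null set. Let $\psi$ be the characteristic function of $\R^q\setminus Y$. Then $\psi\circ f$ is almost everywhere the characteristic function of $R$, and \eqref{measures} becomes $\int_R\varphi\,f^*d\eta=0$. Since $\varphi$ is arbitrary, the claim follows.
\end{proof}

\section{A low rank property in stratified groups}

For a graded subspace $W$ we write $W_{>j}=W_{j+1}\oplus\dots\oplus W_s$.

\begin{Lmm}\label{algebra}
Let $T\subset\fg$ be a subspace, let $W=\gr T$, and let $j\ge1$. If $[W,W]\not\subset W+H^j$, then there is a set $I$ such that
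\[
|I|\le\min\{\dim W-1,\;\dim W_{>j}+1\},\qquad \ex_j(I)>\ex_j(T),\qquad d\theta_I|_T\ne0 .
\]
\end{Lmm}

\begin{proof}
We use the bases of Definition~\ref{weights}. There are $a\ne b$ with $[Y_a,Y_b]\notin W+H^j$. This bracket lies in $V_c$, where $c=u_a+u_b>j$. We regard $V_l^*$ as the space of covectors that vanish on the other layers. Choose $\xi\in V_c^*$ vanishing on $W$, with $\xi([Y_a,Y_b])\ne0$. Choose also $\xi_i\in V_{u_i}^*$ with $\xi_i(Y_l)=\delta_{il}$. We define
\[
\Lambda=\{i: u_i>j,\ i\ne a,\ i\ne b\},\qquad \alpha=\xi\wedge\bigwedge_{i\in\Lambda}\xi_i .
\]
The left invariant form $\alpha$ is a linear combination of forms $\theta_I$ whose weights are $c$ and $u_i$, $i\in\Lambda$. These sets $I$ satisfy the required bound on $|I|$. Moreover,
\[
\ex_j(I)-\ex_j(T)=(u_a+u_b-j)-(u_a-j)^+-(u_b-j)^+>0,
\]
because $u_a,u_b,j\ge1$ and $u_a+u_b>j$. It remains to show that $d\alpha|_T\ne0$.

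A left invariant $1$-form $\zeta$ satisfies $d\zeta(X,Y)=-\zeta([X,Y])$, so exterior differentiation preserves the total weight. Hence $d\alpha$ vanishes on homogeneous vectors unless their weights add up to $u_a+u_b+\sum_{i\in\Lambda}u_i$. The lower order terms of the $\tilde Y_i$ therefore give no contribution, and
\[
d\alpha\big(\tilde Y_a,\tilde Y_b,(\tilde Y_i)_{i\in\Lambda}\big)=d\alpha\big(Y_a,Y_b,(Y_i)_{i\in\Lambda}\big).
\]
Since $\xi$ vanishes on $W$, we have $d\alpha=d\xi\wedge\bigwedge_{i\in\Lambda}\xi_i$ on $W$. So the right-hand side equals $d\xi(Y_a,Y_b)\ne0$.
\end{proof}

\begin{Teo}\label{lowrank}
Let $j,k\ge1$ be integers, let $\Omega\subset\R^m$ be open and nonempty, and let $f\in W^{1,k}_\loc(\Omega,\R^q)$. Let $M_j$ be the set, of positive measure, where $\ex_j(T_f)$ equals its essential supremum. For almost every $x\in M_j$, the space $W=\gr T_f(x)$ has the following property: if $\dim W\le k+1$ or $\dim W_{>j}<k$, then
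\[
[W,W]\subset W+H^j .
\]
\end{Teo}

\begin{proof}
Let $e$ be the essential supremum. If $|I|\le k$ and $\ex_j(I)>e$, then $f^*\theta_I=0$ almost everywhere by Lemma~\ref{minors}. Hence $f^*d\theta_I=0$ almost everywhere by Theorem~\ref{extdiff}. Lemma~\ref{algebra} now gives the conclusion.
\end{proof}

For $j=1$, the inclusion means that $W$ is a subalgebra. If $f$ is a horizontal mapping into $\H^n$, then taking $j=k=1$ we find that $T_f$ is abelian almost everywhere. This is the low rank property of \cite{MMM,BHW}.

In the next two proofs $k=\lfloor p\rfloor$, the mapping $f$ has rank $m$ almost everywhere, and $W=\gr T_f(x)$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We claim that $W$ is a subalgebra for almost every $x\in M_1$. If $k\ge m-1$ or $\dim W_{>1}<k$, this follows from Theorem~\ref{lowrank}. Otherwise $\dim W_{>1}\ge k\ge\kappa$, so $W$ contains $[\fg,\fg]$ and the claim is obvious. Thus $\deg T_f\ge\gamma(m)$ almost everywhere on $M_1$, and Lemma~\ref{lower} applies.
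\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{exact}]
By Lemma~\ref{lower}, it suffices to show that $\deg T_f\ge D$ on a set of positive measure.

(i) The weights of the hyperplane $T_f(x)$ are those of $\fg$ with one of them, say $u(x)$, removed. Hence
\[
\deg T_f=Q-u,\qquad \ex_j(T_f)=\ex_j(\fg)-(u-j)^+ .
\]
Suppose that $u>j$ almost everywhere. Then $\dim W_{>j}=\codim H^j-1<k$, and Theorem~\ref{lowrank} gives $[W,W]\subset W+H^j$ at some point where $u>j$. At this point $W$ contains $V_1$ and $V_{u-1}$, so it contains $V_u=[V_1,V_{u-1}]$. This contradicts the definition of $u$.

(ii) For almost every $x\in M_1$, either $W$ is a subalgebra or $\dim W_2\ge k$. In the first case $\deg T_f\ge\gamma(m)$. In the second, $\deg T_f=m+\dim W_2$, and $\dim W_2$ is also at least $m-\dim V_1$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{norank}]
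On a set of positive measure, $Df$ is injective on one of the coordinate $m$-planes. Restricting $f$ to a suitable parallel plane, we may assume $l=m$. Let $e$ be the essential supremum of $\ex_1(T_f)$ on $R=\{\rank Df=m\}$. If $|I|<m$ and $\ex_1(I)>e$, then $f^*d\theta_I=0$ almost everywhere on $R$, by Lemma~\ref{minors} and Theorem~\ref{extdiff2}. By Lemma~\ref{algebra}, $\gr T_f$ is a subalgebra at almost every point of $R$ where $\ex_1(T_f)=e$. We conclude by Lemma~\ref{lower}.
\end{proof}

\section{Cantor sets of prescribed degree}

We turn to the examples. The first step is to realize any plane, whether or not it is a subalgebra, as an approximate direction of a set whose dimension is at most the degree of the plane. We denote by $l_y$ the left translation by $y$.

\begin{Lmm}\label{cantor}
Let $A:\R^m\to\fg$ be linear and injective, with image of degree $D$. Let $y\in\G$ and $\ep>0$. There are a Lipschitz mapping $v$ from a ball centered at $0\in\R^m$ into $\R^q$, and a compact subset $E$ of this ball with density one at $0$, such that
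\[
v(0)=y,\qquad |Dv-(dl_y)_0A|\le\ep\quad\text{a.e.},\qquad \cH^D_d(v(E))<\infty .
\]
\end{Lmm}

\begin{proof}
After a linear change of variables, we may assume that $A$ maps the $i$-th coordinate vector into $H^{u_i}$, where $\sum_iu_i=D$. In this proof, $C$ may depend on $A$.

For $n\ge1$, let $\sigma_n:\R\to\R$ be the continuous function that vanishes on $[0,1-2^{-n}]$, is affine on $[1-2^{-n},1]$, and satisfies $\sigma_n(t+1)=\sigma_n(t)+1$. Define $c_n:\R^m\to\R^m$ by
\[
c_n(x)_i=4^{-nu_i}\sigma_n(4^{nu_i}x_i).
\]
Then $|c_n(x)_i-x_i|\le4^{-nu_i}$ and $\Lip c_n\le2^n$. Set $a_n=A(c_{n+1}-c_n)$. The components of $a_n(x)$ and of $A(x-c_n(x))$ in $V_j$ only involve the indices with $u_i\ge j$, so they are bounded by $C4^{-nj}$. Hence both points have homogeneous norm $\|\cdot\|$ at most $C4^{-n}$. For $M\ge n$, we form the product in $\G$
\[
h_n^M(x)=a_n(x)\cdot a_{n+1}(x)\cdots a_{M-1}(x)\cdot A(x-c_M(x)).
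\]
By left invariance, $\|h_n^M\|\le C4^{-n}$ and $d(h_n^M,h_n^{M+1})\le C4^{-M}$. So $h_n^M$ converges uniformly, as $M\to\infty$, to a mapping $h_n$ with $h_n=a_n\cdot h_{n+1}$ and $\|h_n\|\le C4^{-n}$.

The group law has the form $y\cdot z=y+z+b(y,z)$, where $b$ is polynomial and $|Db(y,z)|\le C(|y|+|z|)$ on bounded sets. For fixed $M$, the mappings $\rho_n(x)=h_n^M(x)-A(x-c_n(x))$ satisfy $\rho_M=0$ and $\rho_n=\rho_{n+1}+b(a_n,h_{n+1}^M)$. Since $|a_n|+|h_{n+1}^M|\le C4^{-n}$, it follows that
\[
\Lip\rho_n\le\Lip\rho_{n+1}+C4^{-n}(2^n+\Lip\rho_{n+1}).
\]
The product $\prod_n(1+C4^{-n})$ is finite, so $\Lip\rho_n\le C2^{-n}$, uniformly in $M$. Fix a large integer $N$. On the box $R=\prod_i[0,(1-2^{-N})4^{-Nu_i}]$ we have $c_N=0$, hence $h=h_N|_R$ satisfies
\begin{equation}\label{close}
\Lip(h-A)\le C2^{-N},\qquad |h|\le C4^{-N}.
\end{equation}

Let $F$ be the set of $x\in R$ such that the fractional part of $4^{nu_i}x_i$ is at most $1-2^{-n}$ for all $i$ and all $n\ge N$. This set is compact, and
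\[
\cL^m(F)\ge(1-m2^{1-N})4^{-ND}>0 .
\]
On $F$ we have $c_n(x)_i=4^{-nu_i}\lfloor4^{nu_i}x_i\rfloor$ for $n\ge N$. Thus $c_n$ takes at most $4^{nD}$ values on $F$, and its value determines those of $c_N,\dots,c_{n-1}$. Since $h=a_N\cdots a_{n-1}\cdot h_n$, the set $h(F)$ is covered by $4^{nD}$ $d$-balls of radius $C4^{-n}$. Therefore $\cH^D_d(h(F))<\infty$.

Finally, let $x_0$ be a density point of $F$ and set $v(x)=y\cdot h(x_0)^{-1}\cdot h(x_0+x)$ for small $x$. Let $E$ be the intersection of $F-x_0$ with a small closed ball centered at $0$. By \eqref{close}, the estimate on $Dv$ holds when $N$ is large.
\end{proof}

From now on, up to the end of the proof of Theorem~\ref{flex}, we fix integers $1\le k<m\le q$ and an exponent $1\le p<k+1$. We set
\begin{equation}\label{Delta}
\Delta=w_1+\dots+w_{m-k}+\beta(k).
\end{equation}

\begin{Lmm}\label{linear}
Every linear mapping $A_0:\R^m\to\fg$ of rank at most $k$ is a limit of injective linear mappings whose images have degree at most $\Delta$.
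\end{Lmm}

\begin{proof}
Choose an $m$-dimensional space $T$ containing $A_0(\R^m)$ and $X_1,\dots,X_{m-k}$. Then $A_0$ is a limit of isomorphisms onto $T$. Let $I$ be given by the second part of Lemma~\ref{minors}. The forms $\theta_i$, $i\in I$, restrict to a basis of $T^*$, so $I$ contains $1,\dots,m-k$. The remaining $k$ indices contribute at most $\beta(k)$ to the degree.
\end{proof}

\begin{Def}
Let $f:\overline\B\to\R^q$ be Lipschitz. A compact set $E\subset\B$ is \emph{good} for $f$ if $\rank Df=m$ almost everywhere on $E$ and $\cH_d^\Delta(f(E))<\infty$.
\end{Def}

This property depends only on $f|_E$. It passes to compact subsets and to finite unions.

\begin{Lmm}\label{insert}
Let $f:\overline\B\to\R^q$ be Lipschitz, with rank at most $k$ almost everywhere in an open set $U\subset\B$. For each $\ep>0$ there are a Lipschitz mapping $g$, equal to $f$ outside $U$, and a set $E\subset U$ that is good for $g$, such that
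\[
\|g-f\|_\infty+\|Dg-Df\|_{L^p}+\cL^m(U\setminus E)\le\ep .
\]
\end{Lmm}

\begin{proof}
Fix $0<\tau<1/2$. Almost every $z\in U$ is a point of differentiability of $f$ and a Lebesgue point of $Df$, with $\rank Df(z)\le k$. For such a point, Lemmas~\ref{linear} and~\ref{cantor} give a Lipschitz mapping $v_z$ defined near $z$, of rank $m$ almost everywhere, with
\[
v_z(z)=f(z),\qquad |Dv_z-Df(z)|\le\tau^2 .
\]
They also give a compact set $E_z$ of density one at $z$, with $\cH^\Delta_d(v_z(E_z))<\infty$. For every sufficiently small closed ball $B\subset U$ with center $z$ and radius $r$, we have $|v_z-f|\le2\tau^2r$ on $B$, and
\[
\cL^m(B\setminus E_z)\le\tau\cL^m(B),\qquad \int_B|Df-Df(z)|^p\le\tau^p\cL^m(B).
\]
By the Vitali covering theorem, finitely many disjoint balls of this kind cover $U$ up to a set of measure at most $\tau\cL^m(U)$.

On each of them let $g=f+\chi(v_z-f)$, where $0\le\chi\le1$, $\chi=1$ on the concentric closed ball $B'$ of radius $(1-\tau)r$, $\chi=0$ on $\de B$, and $\Lip\chi\le1/(\tau r)$. Elsewhere let $g=f$. On $B$ we have
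\[
|Dg-Df|\le|Df(z)-Df|+3\tau .
\]
The union $E$ of the sets $E_z\cap B'$ is good for $g$, and $\cL^m(U\setminus E)\le(m+2)\tau\cL^m(U)$. It suffices to take $\tau$ small.
\end{proof}

\section{Projection onto skeleta}

We write
\[
\cE(f,F)=\int_F(1+|Df|^p)\,dx,
\]
and we denote by $\nu_{f,F}$ the measure $A\mapsto\cE(f,F\cap f^{-1}(A))$ on $\R^q$. The pointwise Lipschitz constant of a mapping $\phi$ is denoted by $\lip\phi$. If $\phi$ and $f$ are Lipschitz, then $|D(\phi\circ f)|\le((\lip\phi)\circ f)\,|Df|$ almost everywhere. In this section and the next, $C$ depends only on $q$, $m$, $k$ and $p$.

\begin{Lmm}\label{skeleton}
Let $\nu_1,\nu_2$ be finite Borel measures on $\R^q$ and let $\delta>0$. There are a locally finite union $\Gamma$ of affine $k$-planes, a Lipschitz function $\mu:\R^q\to[0,1]$, and Lipschitz mappings $\phi_\tau:\R^q\to\R^q$, $0<\tau<1$, such that:
\begin{enumerate}
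\item[(a)] $|\phi_\tau-\id|\le\delta$ and $\lip\phi_\tau\le C/\max\{\mu,\tau\}$ everywhere;
\item[(b)] $\phi_\tau(y)\in\Gamma$ whenever $\mu(y)\ge\tau$;
\item[(c)] $\int\mu^{-p}\,d\nu_i\le C\nu_i(\R^q)$ for $i=1,2$.
\end{enumerate}
\end{Lmm}

\begin{proof}
For $y\in[-1,1]^q$, let $\mu(y)$ be the $(k+1)$-th smallest of the numbers $|y_1|,\dots,|y_q|$. Let $\phi_\tau(y)_i$ be the point of $[-1,1]$ nearest to $y_i/\max\{\mu(y),\tau\}$. We extend $\mu$ and $\phi_\tau-\id$ to $2\Z^q$-periodic mappings. The extensions are continuous, since $\phi_\tau(y)_i=y_i$ when $|y_i|=1$. Differentiating the formula gives (a), with $\sqrt q$ in place of $\delta$. Property (b) holds for the set $\Gamma$ of points having at least $q-k$ odd integer coordinates.

The set $\{\mu\le t\}\cap[-1,1]^q$ has measure at most $Ct^{k+1}$, so $\mu^{-p}$ is summable on $[-1,1]^q$. We now transfer these objects by the change of variables $y\mapsto a+\sqrt q\,y/\delta$, where $a\in[-1,1]^q$. By periodicity and Fubini's theorem, the average over $a$ of the integral in (c) is at most $C\nu_i(\R^q)$. By Chebyshev's inequality, some $a$ works for both measures.
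\end{proof}

By (c) and dominated convergence, we also have
\begin{equation}\label{small}
\lim_{\tau\to0}\int_{\{\mu\le2\tau\}}\mu^{-p}\,d\nu_i=0 .
\end{equation}

\begin{Prp}\label{fill}
Let $f:\overline\B\to\R^q$ be Lipschitz, let $U\subset\B$ be open, and let $\ep>0$. There are a Lipschitz mapping $v$, equal to $f$ outside $U$, and a set $E\subset U$ that is good for $v$, such that
\[
\|v-f\|_\infty\le\ep,\qquad \cE(v,U\setminus E)\le\ep,\qquad \cE(v,U)\le C\cE(f,U).
\]
\end{Prp}

\begin{proof}
It suffices to obtain the first two bounds with $C\ep$ in place of $\ep$. Choose an open set $U_1\Subset U$ with $\cE(f,U\setminus U_1)\le\ep$, and $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $U_1$. Take $\delta\le\ep$ with $\delta|\nabla\chi|\le1$. We apply Lemma~\ref{skeleton} to $\nu_{f,U}$ and $\nu_{f,U\setminus U_1}$, and we set
\[
g=f+\chi\,(\phi_\tau\circ f-f).
\]
Then $\|g-f\|_\infty\le\ep$ and $1+|Dg|^p\le C(\mu\circ f)^{-p}(1+|Df|^p)$. Hence $\cE(g,U)\le C\cE(f,U)$ and $\cE(g,U\setminus U_1)\le C\ep$. By \eqref{small}, if $\tau$ is small, then the open set $U_2=U_1\cap\{\mu\circ f>\tau\}$ satisfies $\cE(g,U\setminus U_2)\le C\ep$.

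Since $g(U_2)\subset\Gamma$, the rank of $g$ is at most $k$ almost everywhere in $U_2$. We obtain $v$ and $E$ by applying Lemma~\ref{insert} to $g$ on $U_2$, with a sufficiently small error.
\end{proof}

It remains to control the image of the complement of the good set. We call a set \emph{thin} if it is a finite union of Lipschitz images of compact subsets of $\R^{k+1}$. A \emph{packing} is a finite family $\cP$ of pairwise disjoint closed balls of $\R^q$, and we denote its union by $[\cP]$.

\begin{Prp}\label{push}
Let $v:\overline\B\to\R^q$ be Lipschitz, with $v(\overline\B)\subset Z\cup[\cP]$, where $Z$ is thin and $\cP$ is a packing. Let $\cP'$ be a packing with $[\cP']\subset\inter[\cP]$, let $K\subset\inter[\cP']$ be compact, and set $F=\B\setminus v^{-1}(K)$. For each $\ep>0$ there are a Lipschitz mapping $g$ and a thin set $Z'$ such that:
\begin{enumerate}
\item[(a)] $g=v$ on $v^{-1}(K)$, and if $g(x)\neq v(x)$, then both points lie within distance $\ep$ of the same ball of $\cP$;
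\item[(b)] $g(\overline\B)\subset Z'\cup[\cP']$;
\item[(c)] $\cE(g,F)\le C\cE(v,F)+\ep$.
\end{enumerate}
\end{Prp}

\begin{proof}
We enlarge each $P\in\cP$ to a concentric closed ball $P^+$, increasing the radius by at most $\ep$ and keeping the balls disjoint. We shrink the balls of $\cP'$ slightly, to get a packing $\cP''$ with $K\subset\inter[\cP'']$. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[\cP]\setminus[\cP'']$, and compactly supported in $\bigcup_P\inter P^+\setminus K$. We apply Lemma~\ref{skeleton} with $\nu_1=\nu_2=\nu_{v,F}$, and we set
\[
\Psi=\id+\chi\,(\phi_\tau-\id).
\]
We take $\delta$ so small that $\delta|\nabla\chi|\le1$ and that, for every $\tau$, the mapping $\Psi$ sends each $P^+$ into itself and $[\cP'']$ into $[\cP']$.

Next we construct a contraction of $P^+$ to its center $y_P$. Let $\sigma:P^+\to P^+$ be a Lipschitz mapping that sends each ball of $\cP'$ contained in $P$ to its own center. Define $G_P:P^+\times[0,1]\to P^+$ by
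\[
G_P(y,t)=
\begin{cases}
(1-2t)\,y+2t\,\sigma(y), & t\le1/2,\\
(2-2t)\,\sigma(y)+(2t-1)\,y_P, & t\ge1/2.
\end{cases}
\]
The image of $(\Gamma\cap P^+)\times[0,1]$ is thin. If $P'\in\cP'$ lies in $P$, then $G_P(P'\times[0,1])$ is contained in the union of $P'$ and the segment joining its center to $y_P$. Hence there is a thin set $Z_P$, containing $y_P$, such that
\begin{equation}\label{contraction}
G_P(y,t)\in Z_P\cup[\cP']\qquad\text{for }y\in P^+\cap(\Gamma\cup[\cP']),\ t\in[0,1].
\end{equation}

Let $\lambda=\chi\min\{1,(2-\mu/\tau)^+\}$. We define $\Pi(y)=G_P(\Psi(y),\lambda(y))$ for $y\in P^+$, and $\Pi(y)=y$ outside these balls. The mapping $\Pi$ is Lipschitz and fixes the points where $\chi=0$. Thus $g=\Pi\circ v$ satisfies (a).

We claim that $\Pi(y)\in Z_P\cup[\cP']$ for every $y\in P$. If $y\in[\cP'']$, then $\Psi(y)\in[\cP']$ and \eqref{contraction} applies. Otherwise $\chi(y)=1$. Then either $\mu(y)\ge\tau$, so that $\Psi(y)\in\Gamma$ and \eqref{contraction} applies again, or $\mu(y)<\tau$, so that $\lambda(y)=1$ and $\Pi(y)=y_P$. This proves (b), with $Z'=\Pi(Z)\cup\bigcup_PZ_P$.

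On the open set $\{\mu>2\tau\}$ we have $\Pi=\Psi$, hence $\lip\Pi\le C/\mu$. On its complement we have $1/\tau\le2/\mu$, hence $\lip\Pi\le C_1/\mu$. Here $C_1$ depends on $\chi$, $\Lip\mu$ and the mappings $G_P$, but not on $\tau$. Therefore
\[
\cE(g,F)\le C\int\mu^{-p}\,d\nu_{v,F}+(1+C_1^p)\int_{\{\mu\le2\tau\}}\mu^{-p}\,d\nu_{v,F}.
\]
By \eqref{small}, property (c) holds when $\tau$ is small.
\end{proof}

\section{Existence of Sobolev sets of low dimension}

\begin{Teo}\label{flex}
Let $1\le k<m\le q$ and $1\le p<k+1$, and let $\Delta$ be given by \eqref{Delta}. There is $f\in C(\overline\B,\R^q)\cap W^{1,p}(\B,\R^q)$ with rank $m$ almost everywhere such that
\[
\dim_df(\overline\B)\le\max\{\Delta,\beta(k+1)\}.
\]
\end{Teo}

\begin{proof}
Let $D$ be the right-hand side. We construct Lipschitz mappings $f_n:\overline\B\to\R^q$, sets $E_n$ that are good for $f_n$, thin sets $Z_n$, packings $\cP_n$ and decreasing open sets $O_n$, with the following properties:
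\begin{enumerate}
\item[(1)] $f_n(\overline\B)\subset Z_n\cup[\cP_n]$, and the balls of $\cP_n$ have radii less than $2^{-n}$;
\item[(2)] $f_n(\overline\B)\cup[\cP_n]\subset O_n$, and for $n\ge1$ the set $O_n$ is covered by finitely many $d$-balls whose radii satisfy $\sum_ir_i^{D+1/n}\le2^{-n}$;
\item[(3)] $\cE(f_n,\B\setminus E_n)\le2^{-n}\cL^m(\B)$.
\end{enumerate}
We start with $f_0=0$, $Z_0=\{0\}$, $O_0=\R^q$, and with $E_0$ and $\cP_0$ empty. Suppose that the objects of index $n$ are given. Let $\ep=c2^{-n}$, where the small constant $c\in(0,1)$ is chosen below.

\emph{Step 1: enlarging the good set.} We slightly enlarge the balls of $\cP_n$, so that their boundaries are negligible for $\nu_{f_n,\B}$. We then add finitely many balls, using the Vitali--Besicovitch covering theorem for this measure. In this way we obtain a packing $\cP$ in $O_n$, with radii less than $2^{-n}$, such that $[\cP_n]\subset[\cP]$ and $V=\inter[\cP]$ satisfies
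\[
\cE(f_n,\B\setminus f_n^{-1}(V))<\ep .
\]
Choose an open set $U\Subset(\B\cap f_n^{-1}(V))\setminus E_n$ with $\cE(f_n,\B\setminus(E_n\cup U))<2\ep$. We apply Proposition~\ref{fill} to $f_n$ on $U$, with an error that is less than $\ep$ and so small that the resulting mapping $v$ sends $U$ into $V$. Then
\[
v(\overline\B)\subset(Z_n\cup[\cP])\cap O_n .
\]
If $E\subset U$ is the resulting good set, then $E'=E_n\cup E$ is good for $v$, and
\begin{equation}\label{step1}
\cE(v,\B\setminus E')\le3\ep,\qquad \cE(v,\B\setminus v^{-1}(V))\le\ep,\qquad \cE(v,U)\le C2^{-n}.
\end{equation}

\emph{Step 2: reducing the image.} The set $v(E')$ is compact and has finite $\cH_d^D$ measure. So it lies in a finite union $O'$ of open $d$-balls with
\begin{equation}\label{cover}
\sum_ir_i^{D+1/(n+1)}\le2^{-n-2}.
\end{equation}
By \eqref{step1}, the complement of $O'\cap V$ has $\nu_{v,\B}$ measure at most $4\ep$. By the covering theorem again, there are a packing $\cP_{n+1}$ in $O'\cap V$, with radii less than $2^{-n-1}$, and a compact set $K\subset\inter[\cP_{n+1}]$ such that
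\begin{equation}\label{step2}
\cE(v,\B\setminus v^{-1}(K))\le5\ep .
\end{equation}
We apply Proposition~\ref{push} to $v$, $\cP$, $\cP_{n+1}$ and $K$, with an error less than $\ep$ and less than the distance of $[\cP]$ from the complement of $O_n$. It gives a mapping $f_{n+1}$ with values in $O_n$ and a thin set $Z_{n+1}$ that satisfy (1).

The set $E_{n+1}=E'\cap v^{-1}(K)$ is good for $f_{n+1}$. By \eqref{step1}, \eqref{step2} and Proposition~\ref{push}(c), we have $\cE(f_{n+1},\B\setminus E_{n+1})\le C\ep$. This gives (3) if $c$ is small, independently of $n$. By Lemma~\ref{upper}, the set $Z_{n+1}$ also lies in a finite union $O''$ of open $d$-balls satisfying \eqref{cover}. Then (2) holds with $O_{n+1}=O_n\cap(O'\cup O'')$.

\emph{Step 3: the limit.} By construction, $\|f_{n+1}-f_n\|_\infty\le C2^{-n}$, and $f_{n+1}=f_n$ on $E_n\cap E_{n+1}$. The set $E_{n+1}\setminus E_n$ lies in $U$, and on it $f_{n+1}=v$. The set $E_n\setminus E_{n+1}$ lies outside $v^{-1}(K)$, and on it $f_n=v$. Hence (3), \eqref{step1} and \eqref{step2} show that both $f_n$ and $f_{n+1}$ have energy at most $C2^{-n}$ outside $E_n\cap E_{n+1}$. Therefore
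\[
\int_\B|Df_{n+1}-Df_n|^p\le C2^{-n},
\]
and $f_n$ converges to a mapping $f$, uniformly and in $W^{1,p}$.

By (3) and the Borel--Cantelli lemma, the sets $\bigcap_{n\ge l}E_n$, $l\ge0$, cover almost all of $\B$. On such a set $f=f_l$, so $Df=Df_l$ has rank $m$ almost everywhere on it. Finally, $f(\overline\B)\subset\overline{O_n}$ for every $n$. By (2), this implies $\cH^t_d(f(\overline\B))=0$ for all $t>D$.
\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{exact} and~\ref{main}]
In view of the lower bounds, we only need a mapping with $\dim_df(\overline\B)\le D$. If $D=\gamma(m)$, we take a linear isomorphism onto a graded subalgebra of degree $\gamma(m)$. Its image is a subgroup on which the $d$-balls of radius $r$ have Haar measure $cr^{\gamma(m)}$, so it has dimension $\gamma(m)$. Suppose then that $D<\gamma(m)$, and let $k=\lfloor p\rfloor$. We check that Theorem~\ref{flex} applies and that $\beta(k+1)\le\Delta=D$.

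In case (i) we have $j\ge2$ and $\codim H^j\le k<\codim H^{j-1}$. Hence $w_{q-k}=j$ and $k<\kappa<m$. The sum \eqref{Delta} contains all weights except $w_{q-k}$, so $\Delta=Q-j$. Since $\dim V_1\ge2$, we also have
\[
\Delta-\beta(k)\ge\sum_{i<j}i\dim V_i\ge j=\beta(k+1)-\beta(k).
\]

In case (ii), we obtain a graded subalgebra of dimension $m$ by adding horizontal vectors to a subspace of $V_2$ of dimension $\min\{m-1,\kappa\}$. Therefore
\[
m+k\le D<\gamma(m)\le m+\min\{m-1,\kappa\},
\]
so that $k+2\le m$ and $k+1\le\kappa$. It follows that
\[
\Delta=(m-k)+(m-k-\dim V_1)^++2k=D,\qquad \beta(k+1)=2k+2\le m+k\le D .
\]
This proves Theorem~\ref{exact}. Theorem~\ref{main}(ii) follows from case (i), since $p<\kappa$ means that $j\ge2$.
\end{proof}

\begin{Rem}
The mappings of Theorem~\ref{main}(ii) do not contradict \eqref{gromov}. By Gromov's theorem, their images have topological dimension less than $q-1$, although the rank is $q-1$ almost everywhere.
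\end{Rem}

\subsection{Optimality of the remaining exponents}

\begin{proof}[Proof of the second assertion of Theorem~\ref{norank}]
Let $\G=\H^n$, let $n<m\le2n$, and let $1\le p<m$. We apply Lemma~\ref{cantor} to an injective mapping $A:\R^m\to V_1$. We obtain a Lipschitz mapping $v$ on an open ball $B$, of rank $m$ almost everywhere, and a compact set $E\subset B$ of positive measure with $\cH^m_d(v(E))<\infty$.

Decompose $B\setminus E$ into nonoverlapping closed cubes $R_i$. Let $\psi$ be the identity on $E$, and on each $R_i$ let it be the radial projection from the center onto $\de R_i$. The center itself is sent to any point of $\de R_i$. Since $p<m$, we have $\psi-\id\in W^{1,p}_0(\inter R_i)$, and the integral of $|D\psi|^p$ over $R_i$ is a fixed multiple of $\cL^m(R_i)$. Hence $f=v\circ\psi$ belongs to $W^{1,p}(B,\R^{2n+1})$, and it has rank $m$ almost everywhere on $E$.

The image of $f$ lies in $v(E)\cup\bigcup_iv(\de R_i)$. In $\H^n$ we have $\beta(m-1)=m$, so Lemma~\ref{upper} gives $\dim_df(B)\le m<\gamma(m)$.
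\end{proof}

\begin{Rem}
The exponent in Theorem~\ref{extdiff} is also optimal for every $k\ge2$. Let $\G$ be the product of $k$ copies of $\H^1$, let $1\le p<k$, and let $f$ be given by Theorem~\ref{main}(ii). By Lemma~\ref{lower}, almost everywhere $\gr T_f$ contains $V_1$ and meets $V_2$ in a hyperplane. Let $\eta$ be the exterior product of the $k$ forms $\theta_i$ of weight two. Lemma~\ref{minors} gives $f^*\eta=0$ almost everywhere. On the other hand, $\gr T_f$ is not a subalgebra, and for $j=1$ the only form $\theta_I$ that can occur in Lemma~\ref{algebra} is $\eta$. Hence $f^*d\eta\ne0$ almost everywhere.
\end{Rem}

\end{document}
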